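\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\Lev}{\mathscr{L}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\VC}{V_{\C}}
\newcommand{\VD}{V_{\D}}
\newcommand{\Ho}{\operatorname{H}^{\bullet}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
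\newcommand{\Db}{\operatorname{D}^{b}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title[Gradings and localization]{Support varieties for finite tensor categories: gradings and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E40, 16T05, 18M05, 18M15}
\keywords{finite tensor categories; support varieties; tensor product property; thick ideals}

\begin{abstract}
A grading of a finite tensor category with finitely generated cohomology makes the multiplicative group act on its cohomological variety. We show that the attracting set of this action is the support variety of a canonical algebra, and that the tensor product property holds between any object and this algebra. For braided categories we prove a localization theorem: over the attracting set and over the fixed locus, support varieties and thick ideals are those of a parabolic and of a Levi category, respectively. The tensor product property over these subvarieties is therefore equivalent to the tensor product property in the smaller categories. The results hold in every characteristic, and for objects that need not admit a grading.
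\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a finite tensor category whose cohomology is finitely generated, as Etingof and Ostrik conjecture it always is \cite{EO}. Every object $X$ then has a support variety $\VC(X)$ inside the spectrum $\VC$ of the cohomology ring \cite{BPW1}. A central problem is to decide when the tensor product property
$$\VC(X\ot Y)=\VC(X)\cap \VC(Y)$$
holds, and when support varieties classify thick ideals. The property holds for finite group schemes \cite{FP}, and it can fail in the absence of a braiding \cite{BW}. For braided categories, Bergh, Plavnik and Witherspoon \cite{BPW2} reduced it to indecomposable periodic objects, so that it can be studied one line of $\VC$ at a time.

Given such a line, can one also make the category smaller? For a finite group scheme one restricts to a subgroup scheme whose variety contains the line, and rank varieties show that nothing is lost. In general, both steps are problematic. There is no evident supply of subgroups, and even when there is one, it is not clear that support varieties are compatible with restriction. For the Borel subalgebra of a small quantum group, this compatibility is the naturality question of Bendel, Nakano, Parshall and Pillen \cite[Section 8.5]{BNPP}.

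In this paper we carry out both steps whenever $\C$ has a grading, that is, an action of the multiplicative group. The group then acts on $\VC$, with an attracting set $V^+$ and a fixed locus $V^0$, as in the work of Bia{\l}ynicki-Birula \cite{BB}. We construct an exact algebra $B$ in $\C$ with $\VC(B)=V^+$, and show in Theorem \ref{thm:attractor} that
$$\VC(X\ot B)=\VC(X)\cap\VC(B)$$
for every object $X$. No braiding is needed for this, and $X$ need not be gradable.

Our main theorem (Theorem \ref{thm:main}) concerns the braided case. There the algebra $B$ gives rise to tensor functors
$$\C\longrightarrow\Par\longrightarrow\Lev$$
to finite tensor categories that we call the parabolic and the Levi category, the latter being braided again. We prove that their projectivized varieties are those of $V^+$ and $V^0$, that the functors are compatible with all support varieties, and that their thick ideals correspond to the thick ideals of $\C$ supported in $V^+$ and $V^0$. Moreover, the tensor product property holds in $\C$ over $V^+$, respectively $V^0$, if and only if it holds in $\Par$, respectively $\Lev$. By Theorem \ref{thm:faithful}, the fixed locus is a proper subvariety unless the grading is trivial.

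We give three applications. When a reductive group acts on $\C$ and all invariant functions on $\VC$ are constant, the whole tensor product property for $\C$ is equivalent to that for certain categories with the Chevalley property (Corollary \ref{cor:reductive}). For graded Hopf algebras, support varieties are natural with respect to parabolic Hopf subalgebras (Corollary \ref{cor:Hopf}), and a torus that acts faithfully on the Hopf algebra acts on its variety with finite kernel (Corollary \ref{cor:torus}). We do not settle the tensor product property for all braided categories; in particular, our results say nothing about a category that has only trivial gradings.

The closest earlier work is on quantum groups. Drupieski \cite{Dr} used weights to compare a small quantum group with its Borel subalgebras, for modules that are graded. Boe, Kujawa and Nakano \cite{BKN} obtained the tensor product property, and Coulembier \cite{Co} naturality with respect to Levi subalgebras, for modules that lift to Lusztig's quantum group. Negron and Pevtsova \cite{NP} treated arbitrary modules by means of a family of Borel categories, and proved naturality for a support theory with values in the Springer resolution. For the Borel categories themselves, see also Nakano, Vashaw and Yakimov \cite{NVY}. Our algebra $B$ is modeled on the dual Verma modules of \cite{HN,BT}, but in those papers a triangular decomposition is part of the data. Here the structure that we need is derived from the grading, using the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} that simple algebras are exact.

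\section{Preliminaries}\label{sec:prelim}

Our conventions for tensor categories and module categories are those of \cite{EGNO}.

\begin{notation}
Throughout, $k$ is an algebraically closed field of arbitrary characteristic, and $(\C,\ot,\unit)$ is a finite tensor $k$-category. We write $X^*$ for the left dual of $X$, so that $\Hom_{\C}(W\ot X,Y)\simeq\Hom_{\C}(W,Y\ot X^*)$. For an algebra $E$ in $\C$, we write $\C_E$ for the category of right $E$-modules.
\end{notation}

An algebra $E$ is \emph{exact} if $\C_E$ is an exact module category. We shall use the following result, which is the main theorem of \cite{CSZ}.

\begin{theorem}\label{thm:CSZ}
An algebra in $\C$ is exact if and only if it has no nonzero nilpotent ideal, and if and only if it is a finite product of simple algebras.
\end{theorem}

A full subcategory of $\C$ is \emph{thick} if it contains the projective objects, is closed under direct summands, and has the two out of three property for short exact sequences. These subcategories correspond to the thick subcategories of the stable category, which is the quotient of $\Db(\C)$ by the perfect complexes. A \emph{thick ideal} is a thick subcategory closed under tensoring on both sides with arbitrary objects, and thick left and right ideals are defined similarly. We write $\ang{X}$ for the thick ideal generated by $X$. We often use that $X$ is a direct summand of $X\ot X^*\ot X$.

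Let $\Ho(\C)$ be the cohomology ring $\Ext^*_{\C}(\unit,\unit)$ in characteristic two, and its even part otherwise. It acts on $\Ext^*_{\C}(Y,X)$ through the functor $-\ot X$. The category satisfies \textbf{Fg} if $\Ho(\C)$ is finitely generated and all these modules are finitely generated. In that case $\VC$ denotes the maximal ideal spectrum of $\Ho(\C)$, and $\VC(X)$ the support of $\Ext^*_{\C}(X,X)$, with the origin always included. A conical subvariety is \emph{trivial} if it consists of the origin, and it is a \emph{line} if it is irreducible of dimension one.

A nonzero class $\zeta\in\Ho(\C)$ of degree $n>0$ is represented by an epimorphism $\Omega^n(\unit)\to\unit$, whose kernel is Carlson's object $L_\zeta$. For $\zeta=0$ we set $L_\zeta=\Omega^n(\unit)\oplus\Omega(\unit)$. Thus $L_\zeta$ is stably a shift of the cone of $\zeta$. For a finite sequence $\underline\zeta=(\zeta_1,\dots,\zeta_m)$ of such classes, put $L_{\underline\zeta}=L_{\zeta_1}\ot\cdots\ot L_{\zeta_m}$, and let $Z(\underline\zeta)\subseteq\VC$ be the set of common zeros. The next result lists what we need about support varieties.

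\begin{proposition}\label{prop:support}
If $\C$ satisfies \emph{\textbf{Fg}}, then the following hold for $X\in\C$.

\emph{(1)} $\VC(X)$ is the union of the supports of the modules $\Ext^*_{\C}(Y,X)$, where $Y$ runs through all objects, or all simple objects. It is trivial if and only if $X$ is projective.

\emph{(2)} The objects whose varieties lie in a given conical subvariety form a thick right ideal.

\emph{(3)} $\VC(L_{\underline\zeta}\ot X)=Z(\underline\zeta)\cap\VC(X)$.

\emph{(4)} If $\VC(X)=V_1\cup V_2$ for conical subvarieties with trivial intersection, then $X\simeq X_1\oplus X_2$ with $\VC(X_i)=V_i$.

\emph{(5)} If $\VC(X)\subseteq Z(\underline\zeta)$, then $X$ lies in the thick subcategory generated by $L_{\underline\zeta}\ot X$.
\end{proposition}

\begin{proof}
For (1)--(4), see \cite[Proposition 2.6 and Theorem 2.7]{BPW2}. By (3) and induction, it suffices to prove (5) for a single class $\zeta$. Then $\zeta^n\ot X=0$ for some $n$, so $X$ is a summand of the cone of $\zeta^n\ot X$. This cone is an iterated extension of shifts of the cone of $\zeta\ot X$.
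\end{proof}

We now turn to gradings. The notion we use is that of a grading on morphisms, and should not be confused with a decomposition of $\C$ indexed by a group.

\begin{definition}
A \emph{grading} of $\C$ consists of an identification $\C=\mod\Lambda$, where $\Lambda$ is a finite dimensional $\mathbb Z$-graded algebra, together with a lift of the rigid monoidal structure of $\C$ to the category $\C^{\gr}$ of graded modules and maps of degree zero, such that
$$X(i)\ot Y(j)=(X\ot Y)(i+j).$$
Here $X(i)$ denotes $X$ with its degrees raised by $i$. When $\C$ is braided, we require the braiding between graded objects to have degree zero.
\end{definition}

We write $\hom$ and $\ext$ for morphisms and extensions in $\C^{\gr}$. Unless we say otherwise, subobjects and composition factors of graded objects, and maps between them, are taken in $\C^{\gr}$.

\begin{remark}\label{rem:grading}
(1) If $A$ is a finite dimensional $\mathbb Z$-graded Hopf algebra, then $\mod A$ has a grading, with $\Lambda=A$.

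(2) Simple objects, projective covers and injective envelopes are gradable, and the simple objects of $\C^{\gr}$ are the graded lifts of those of $\C$, unique up to shift \cite{GG}. For graded objects $X$ and $Y$ we have
$$\Ext^n_{\C}(X,Y)=\bigoplus_{j\in\mathbb Z}\ext^n(X(j),Y).$$
The elements of the $j$th summand are said to have \emph{weight} $j$. Weights are additive under products.

(3) If $E$ is an algebra in $\C^{\gr}$, then $\Lambda\ot E$ is a graded projective generator of $\C_E$. Hence $E$-modules and graded $E$-modules are the modules and graded modules over a finite dimensional graded algebra, and (2) applies to them.
\end{remark}

The weights define an action of the multiplicative group on $\Ho(\C)$. We shall be concerned with the following two conical subvarieties.

\begin{definition}
Suppose that $\C$ is graded and satisfies \textbf{Fg}. The \emph{attracting set} $V^+\subseteq\VC$ is the zero set of the classes of negative weight. The \emph{fixed locus} $V^0\subseteq V^+$ is the zero set of the classes of nonzero weight.
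\end{definition}

A graded module over a graded Hopf algebra has a top degree. We close this section by constructing a substitute for it.

\begin{lemma}\label{lem:height}
Suppose that $\C$ is graded. There is a unique function $h$ from nonzero graded objects to $\mathbb R$ such that $h(X\ot Y)=h(X)+h(Y)$, $h(X(1))=h(X)+1$, and $h(X)$ is the maximum of $h$ on the composition factors of $X$. Its values lie in $\frac1N\mathbb Z$ for some $N\ge1$.
\end{lemma}

\begin{proof}
For a real number $t\ge2$, consider the real Grothendieck algebra of $\C^{\gr}$ modulo the relation $[\unit(1)]=t$. Graded lifts $S_1,\dots,S_r$ of the simple objects form a basis with nonnegative structure constants. By rigidity, the matrix of right multiplication by $\sum[S_i]$ has positive entries. Its Perron--Frobenius eigenvector $R$ is unique up to a scalar, so $[X]R=d_t(X)R$ for a character $d_t$ that is positive on nonzero objects. The number $d_t(S_i)$ is a weighted average of the column sums of the matrix of $[S_i]$, and these sums are nonzero Laurent polynomials in $t$ with nonnegative coefficients. Hence $\log_t d_t(S_i)$ is bounded. Choose a sequence $t\to\infty$ along which these $r$ numbers converge, and put
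\begin{equation}\label{eq:height}
h(X)=\lim\log_t d_t(X).
\end{equation}
This function has the three properties. The difference of two such functions is bounded, and is additive on tensor powers, so it is zero. Finally, the values of $h$ modulo $\mathbb Z$ form a finite submonoid of $\mathbb R/\mathbb Z$, which is a finite subgroup.
\end{proof}

We call $h(X)$ the \emph{height} of $X$, and set $h(0)=-\infty$. Multiplying all degrees by $N$ does not change $V^+$ or $V^0$. \emph{We therefore assume from now on that all heights are integers.} Every simple object of $\C$ then has a unique graded lift of height zero, and we denote the set of these lifts by $\Sim$. The height of a graded module over an algebra in $\C^{\gr}$ is the height of its underlying object.

\section{The attracting set}\label{sec:attractor}

In this section $\C$ is graded, but not necessarily braided. We construct the algebra $B$, and prove that it satisfies the tensor product property (Theorem \ref{thm:attractor}).

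Following Gabriel's theory of localization \cite{Ga}, we call a graded object $Y$ \emph{closed} if $h(Y)\le0$ and $\hom(W,Y)=0=\ext^1(W,Y)$ whenever $h(W)<0$. The long exact sequences give the following extension property.
\begin{itemize}
\item[($\dagger$)] If $Y$ is closed, and the kernel and cokernel of $X\to X'$ have negative height, then $\hom(X',Y)\to\hom(X,Y)$ is bijective.
\end{itemize}
For $S\in\Sim$, with injective envelope $I(S)$, let $\nabla(S)$ be the largest subobject of $I(S)$ that contains $S$ and satisfies $h(\nabla(S)/S)<0$. Neither $\nabla(S)$ nor $I(S)/\nabla(S)$ has a nonzero subobject of negative height, so $\nabla(S)$ is closed.

\begin{remark}\label{rem:nabla}
(1) A nonzero map to $\nabla(S)$ has $S$ in its image, so its cokernel has negative height.

(2) Every $X$ of height zero has a nonzero map to some $\nabla(S)$. To see this, take a quotient $X'$ of height zero and minimal length, and a simple subobject $S$ of $X'$. Then $h(X'/S)<0$, so $S\in\Sim$, and the inclusion $S\to\nabla(S)$ extends to $X'$ by ($\dagger$).
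\end{remark}

\begin{definition}
We set $B=\nabla(\unit)$.
\end{definition}

The inclusion $S\ot\unit\to\nabla(S)\ot B$ has a cokernel of negative height. By ($\dagger$), the identity of $S$ therefore extends uniquely to a map $\nabla(S)\ot B\to\nabla(S)$. Uniqueness gives the associativity and unit axioms. Thus $B$ is an algebra in a unique way with the given unit, and each $\nabla(S)$ is a $B$-module. The socle of $B$ is $\unit$, also as an ungraded object, so every nonzero ideal contains the unit. Hence $B$ is simple, and exact by Theorem \ref{thm:CSZ}.

The following result is the technical heart of the paper. It says that extensions between simple $B$-modules go in only one direction.

\begin{proposition}\label{prop:positivity}
The following hold.

\emph{(1)} For every $S\in\Sim$ there is a nonzero map $Y\ot\nabla(S)\to B$ with $h(Y)\le0$.

\emph{(2)} Every simple graded $B$-module of height zero is isomorphic to some $\nabla(S)$.

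\emph{(3)} Let $L$ be a simple graded $B$-module. The composition factors of its injective envelope have height at least $h(L)$, and those of its projective cover have height at most $h(L)$. Moreover, $\ext^n_B(M,L)=0$ for all $n$ whenever $h(M)<h(L)$.
\end{proposition}

\begin{proof}
For $S,S'\in\Sim$, write $S\rightsquigarrow S'$ if there is a nonzero map $f\colon Y\ot\nabla(S)\to\nabla(S')$ with $h(Y)\le0$. If $g\colon Y'\ot\nabla(S')\to\nabla(S'')$ is another such map, then
\begin{equation}\label{eq:compose}
g\circ(Y'\ot f)\neq0,
\end{equation}
because the cokernel of $Y'\ot f$ has negative height. Thus $\rightsquigarrow$ is a preorder on a finite set. Let $\{S_1,\dots,S_m\}$ be an equivalence class that is terminal, in the sense that $S_i\rightsquigarrow S$ only for $S$ in the class. Put $\nabla_i=\nabla(S_i)$ and $X=\bigoplus\nabla_i$.

Let $E$ be the largest subobject of height at most zero in the internal endomorphism algebra $X\ot X^*$. It is a subalgebra, and contains the idempotents $e_i\colon\unit\to E$ given by the summands $\nabla_i$. The right module $e_iE$ is the largest subobject of height at most zero in $\nabla_i\ot X^*$. If $h(W)<0$ and $n\le1$, then $\ext^n(W,e_iE)$ embeds in $\ext^n(W,\nabla_i\ot X^*)\simeq\ext^n(W\ot X,\nabla_i)=0$. Hence $E$ is closed.

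We first show that $E$ is simple as an ungraded algebra. Let $I$ be a nonzero ideal, not necessarily graded. Some $e_iIe_j$ is nonzero, and contains a simple object $W$, which we grade so that $h(W)=0$. Since $E$ is closed, $\hom(W(n),E)=0$ for $n\ne0$. Thus the inclusion of $W$ has degree zero, and corresponds to a nonzero map $W\ot\nabla_j\to\nabla_i$. A second nonzero ideal $I'$ similarly gives a nonzero map $W'\ot\nabla_{j'}\to\nabla_{i'}$. The relation $S_{i'}\rightsquigarrow S_j$ is realized by a map $Y\to e_jEe_{i'}$, and by \eqref{eq:compose} the composite $W\ot Y\ot W'\ot\nabla_{j'}\to\nabla_i$ is nonzero. Therefore $II'\ne0$. It follows from Theorem \ref{thm:CSZ} that $E$ is simple and exact. Consequently $\C_E$ is an indecomposable exact module category, and the module functor
$$\Phi=-\ot_EX\colon\C_E\to\C$$
is exact by \cite[Proposition 7.6.9]{EGNO}. Note that $\Phi(e_iE)=\nabla_i$.

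Next we show that $\Phi$ preserves heights. The functions $M\mapsto d_t(M)$ and $M\mapsto d_t(\Phi M)$ on graded $E$-modules are additive, nonnegative and nonzero. Both are multiplied by $d_t(Y)$ when $M$ is replaced by $Y\ot M$. Since $\C_E$ is indecomposable and exact, the sum of the objects in $\Sim$ acts on the classes of simple modules by a matrix with positive entries; see \cite[Section 7.6]{EGNO}. By the Perron--Frobenius theorem the two functions are proportional, and the ratio is $d_t(X)/d_t(E)$. As $h(X)=h(E)=0$, formula \eqref{eq:height} gives $h(\Phi M)=h(M)$.

Now let $M$ be a simple graded $E$-module of height zero. By Remark \ref{rem:nabla}(2) there is a nonzero map $f\colon\Phi M\to\nabla(S)$. Since $\Phi M$ is a quotient of $M\ot X$ and our class is terminal, $S=S_i$ for some $i$. By adjunction, $f=\Phi(g)$ for an $E$-linear map $g\colon M\to e_iE$, which is a monomorphism because $M$ is simple. The cokernel of $f$ has negative height, and hence so does that of $g$. The generator $e_i\colon\unit\to e_iE$ must then vanish in this cokernel, so $g$ is an isomorphism. We have shown that every simple graded $E$-module of height zero is one of the $e_iE$.

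We claim that $\unit$ belongs to our class. For any $S\in\Sim$, the module $S\ot E$ has height zero, so it has some $e_iE$ as a subquotient. Hence $\unit$ is a composition factor of the object $S\ot E$. Applying this conclusion to $\C$ with its tensor product reversed, we find an object $Y$ of height zero such that $\unit$ is a composition factor of $Y\ot S_1$. It is then a composition factor of $Y\ot X=\Phi(Y\ot E)$, and so of $\Phi M$ for a simple subquotient $M$ of the module $Y\ot E$. Necessarily $h(M)=0$, so $\Phi M\simeq\nabla_i$ for some $i$. The only composition factor of height zero in $\nabla_i$ is $S_i$, and the claim follows. This proves (1), since every element of $\Sim$ leads to some terminal class.

Number the class so that $S_1=\unit$. For $h(W)\le0$, property ($\dagger$) gives
$$\hom(W,e_iEe_1)\simeq\hom(W\ot B,\nabla_i)\simeq\hom(W,\nabla_i).$$
Thus $e_iEe_1\simeq\nabla_i$, and in particular $e_1Ee_1\simeq B$. By the uniqueness of the algebra and module structures, these isomorphisms respect them. Since $E$ is simple we have $Ee_1E=E$, so $M\mapsto Me_1$ is an equivalence from graded $E$-modules to graded $B$-modules. This proves (2).

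For (3) we may assume that $h(L)=0$, so that $L$ is closed. Let $M$ be a graded $B$-module of negative height, and $M'$ the kernel of $M\ot B\to M$. Then $\hom_B(M',L)=0$ and $\ext^1_B(M\ot B,L)\simeq\ext^1(M,L)=0$, so $\ext^1_B(M,L)=0$. In other words, an extension of two simple modules splits if the submodule is higher than the quotient. Every graded module therefore has a composition series along which the heights weakly increase, starting from the socle. This gives the assertions about envelopes and covers. By induction, all composition factors in the minimal injective resolution of $L$ have nonnegative height, and the last assertion follows.
\end{proof}

To pass from weights to thick ideals, we use a standard nilpotence argument; compare \cite{Ba,Ma}.

\begin{lemma}\label{lem:descent}
Let $0\to\unit\to A\to J\to0$ be exact in $\C^{\gr}$, and let $K$ be a graded object with $\ext^n(J^{\ot n},K\ot K^*)=0$ for some $n\ge1$. Then $K$ lies in the thick right ideal of $\C$ generated by $A$.
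\end{lemma}

\begin{proof}
Tensoring the sequence on the right with the objects $J^{\ot i}\ot K$ and splicing, we get an exact sequence
$$0\to K\to A\ot K\to\cdots\to A\ot J^{\ot(n-1)}\ot K\to J^{\ot n}\ot K\to0.$$
Its class lies in $\ext^n(J^{\ot n}\ot K,K)\simeq\ext^n(J^{\ot n},K\ot K^*)=0$. Hence, in $\Db(\C)$, the object $K$ is a direct summand of the complex formed by the middle terms.
\end{proof}

We can now prove the tensor product property for $B$. Weights are only used for one graded object, whose variety is all of $V^+$. This is why the result applies to ungraded objects.

\begin{theorem}\label{thm:attractor}
Let $\C$ be a graded finite tensor category satisfying \emph{\textbf{Fg}}. Then $\VC(B)=V^+$, and the following hold for every object $X\in\C$:
\begin{itemize}
\item[(1)] $\VC(X)\subseteq V^+$ if and only if $X\in\ang{B}$;
\item[(2)] $\VC(X\ot B)=\VC(X)\cap\VC(B)$.
\end{itemize}
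\end{theorem}

\begin{proof}
For $S,S'\in\Sim$, the weights of
$$\Ext^*_{\C}(S',S\ot B)\simeq\Ext^*_B(S'\ot B,S\ot B)$$
are bounded below, by Proposition \ref{prop:positivity}(3). Every class of negative weight therefore acts nilpotently on this finitely generated module, and so $\VC(S\ot B)\subseteq V^+$. The objects $S\ot B$ generate $\ang B$ as a thick right ideal. By Proposition \ref{prop:support}(2), all objects of $\ang B$ have their varieties in $V^+$.

Choose finitely many generators of $\Ho(\C)$, of positive degrees and homogeneous for both degree and weight. Let $\underline\zeta$ consist of those of negative weight, and put $K=L_{\underline\zeta}$. This is a graded object with $\VC(K)=Z(\underline\zeta)=V^+$. For $S\in\Sim$, the module $\Ext^*_{\C}(S,K\ot K^*)$ is finitely generated, and the generators of negative weight act nilpotently on it. Its weights are therefore bounded below. Thus there is an $n\ge1$ such that $\ext^*(W,K\ot K^*)=0$ whenever $h(W)\le-n$. This applies to $W=(B/\unit)^{\ot n}$, so by Lemma \ref{lem:descent} the object $K$ lies in the thick right ideal generated by $B$. By Proposition \ref{prop:support}(5), so does every $X$ with $\VC(X)\subseteq V^+$. This proves (1) and the equality $\VC(B)=V^+$. It also shows that $\ang B$ is generated by $B$ as a thick right ideal.

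The inclusion $\VC(X\ot B)\subseteq\VC(X)\cap V^+$ is now clear. For the converse put $Y=K\ot X$, so that $\VC(Y)=\VC(X)\cap V^+$. The object $Y^*\ot Y$ lies in $\ang B$, hence in the thick right ideal generated by $B$. Therefore the summand $Y$ of $Y\ot Y^*\ot Y$ lies in the thick right ideal generated by $Y\ot B$. Parts (2) and (3) of Proposition \ref{prop:support} now give $\VC(Y)\subseteq\VC(K\ot X\ot B)\subseteq\VC(X\ot B)$.
\end{proof}

Call the grading \emph{trivial} if there are no nonsplit extensions between simple graded objects of different heights. In that case every cohomology class has weight zero. The last result of this section shows that all other gradings are visible on the variety.

\begin{theorem}\label{thm:faithful}
Let $\C$ be a graded finite tensor category satisfying \emph{\textbf{Fg}}. If $V^0=\VC$, then the grading is trivial.
\end{theorem}

\begin{proof}
The classes of nonzero weight are nilpotent, so finitely many classes of weight zero and positive degree have trivial zero set. Let $K\in\Db(\C^{\gr})$ be the tensor product of their cones. It is a nonzero perfect complex, and all composition factors of its cohomology are isomorphic to $\unit$.

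Let $L$ be a simple graded $B$-module of height zero. Since $B$ is exact, $K\ot L$ is a perfect complex of $B$-modules, and projective $B$-modules are injective. The cohomology of this complex is filtered by copies of $L$. By Proposition \ref{prop:positivity}(3), the terms of its minimal projective resolution have height at most zero. Let $Q$ be the leftmost nonzero term. By minimality and the injectivity of $Q$, the differential vanishes on the socle of $Q$, which therefore consists of copies of $L$. So the injective envelope of $L$ is a summand of $Q$, and has height zero.

For $S\in\Sim$, apply this to a simple submodule $L$ of $\nabla(S)$. An injective $B$-module is injective as an object, and $S\subseteq L$, so $h(I(S))=0$. It follows that the terms of the minimal injective resolution of the perfect complex $K\ot S$ in $\C^{\gr}$ have height at most zero. Dually to the above, the rightmost nonzero term is a sum of copies of the projective cover of $S$. Thus both the injective envelope and the projective cover of $S$ have height zero. Hence $S$ has no extensions, in either direction, with a simple object of greater height.
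\end{proof}

\section{Parabolic and Levi categories}\label{sec:levi}

In this section $\C$ is braided and graded. We construct the two smaller tensor categories, and prove the main result (Theorem \ref{thm:main}).

By uniqueness of its multiplication, the algebra $B$ is now commutative. Since it is also simple and exact, the \emph{parabolic category}
$$\Par=\C_B$$
is a finite tensor category under $\ot_B$; see \cite{CSZ,SY}. Here a right module is regarded as a bimodule by means of the braiding. The free module functor $F_+=-\ot B\colon\C\to\Par$ is a surjective tensor functor, and its right adjoint is the forgetful functor $G_+$. Tensor products and duals of graded modules are cokernels and kernels of maps of degree zero, so $\Par$ is graded. Moreover, $M\ot_BN$ is the cokernel of a map $M\ot(B/\unit)\ot N\to M\ot N$, whence
$$h(M\ot_BN)=h(M)+h(N).$$

Call a graded $B$-module \emph{pure} of height $a$ if all its composition factors, as a module, have height $a$. Recall that a module $M$ is \emph{local} if its action $M\ot B\to M$ is unchanged by the double braiding. Local modules form a braided category, and if $M$ is local then the braiding induces an isomorphism $M\ot_BN\simeq N\ot_BM$ for every module $N$; see \cite{Sch}.

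\begin{lemma}\label{lem:pure}
Pure modules are local. Tensor products and duals of pure modules of height zero are pure of height zero.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:positivity}(2), a pure module $M$ of height zero is closed. By ($\dagger$), a map $M\ot B\to M$ is then determined by its restriction to $M\ot\unit$, so $M$ is local.

It suffices to prove the second statement for simple modules. For any simple graded module $L$, the evaluation $L^*\ot_BL\to B$ is an epimorphism, so $h(L)+h(L^*)\ge0$. Suppose that $h(L)=0$. Proposition \ref{prop:positivity} provides a nonzero map $Y\ot L\to B$ with $h(Y)\le0$, and this map is $B$-linear by ($\dagger$). The simple module $L^*$ is thus a quotient of $Y\ot B$, and so $h(L^*)=0$. Left duality therefore permutes the finite set of simple modules of height zero, and so does its inverse, right duality. Finally, let $L''$ be a composition factor of $L\ot_BL'$, where $L$ and $L'$ are simple of height zero. Both $L\ot_BL'$ and its dual have height zero, so $h(L'')\le0$ and $h((L'')^*)\le0$. Hence $h(L'')=0$.
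\end{proof}

The \emph{Levi category} $\Lev$ is the category of pure modules of height zero. To describe it concretely, let $Q$ be the sum of the projective covers of the simple graded $B$-modules of height zero. The functor $\Hom_B(Q,-)$ identifies $\Par$ with $\mod\Gamma$ for a graded algebra $\Gamma$, in such a way that a pure module of height $a$ is a module concentrated in degree $a$. By Proposition \ref{prop:positivity}(3), the algebra $\Gamma$ lives in nonpositive degrees. Thus $\Lev=\mod\Gamma_0$, and by Lemma \ref{lem:pure} this is a braided finite tensor category. Inflation along $\Gamma\to\Gamma_0$ is a tensor functor $\iota\colon\Lev\to\Par$.

Restriction to the subalgebra $\Gamma_0$ is an exact functor $\pi\colon\Par\to\Lev$ with $\pi\iota=1$. It is also a tensor functor. Indeed, a graded module $M$ is filtered by the submodules $M_{\le a}$, and $\pi M$ is the sum of the successive quotients. For graded $M$ and $N$, the tensor product filtration on $M\ot_BN$ has pure quotients of the expected heights by Lemma \ref{lem:pure}, so it is the filtration by degree. This gives associative isomorphisms $\pi M\ot\pi N\simeq\pi(M\ot_BN)$. They are compatible with shifts, and so are natural for all homomorphisms between graded modules. They extend to all modules by taking projective presentations.

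The right adjoint of $\pi$ is $\rho=\Hom_{\Gamma_0}(\Gamma,-)$. In particular, $\rho(\unit)$ is a graded module containing $\unit$, and $\rho(\unit)/\unit$ lives in positive degrees. We put
$$F_0=\pi F_+\colon\C\to\Lev,\qquad G_0=G_+\rho\colon\Lev\to\C.$$

\begin{notation}
For the rest of this section $\C$ satisfies \textbf{Fg}, and $(\D,F,G,W)$ stands for either of $(\Par,F_+,G_+,V^+)$ and $(\Lev,F_0,G_0,V^0)$. We write $\ot$ and $\unit$ also for the tensor product and unit of $\D$.
\end{notation}

\begin{remark}\label{rem:adjoint}
(1) Being a surjective tensor functor, $F$ preserves projective objects \cite[Theorem 6.1.16]{EGNO}. Hence $G$ is exact, and it preserves projective objects because $F$ is exact. By adjunction and rigidity there are isomorphisms
$$\Ext^*_{\D}(FX,M)\simeq\Ext^*_{\C}(X,GM),\qquad G(FX\ot M)\simeq X\ot GM,$$
the first of which is $\Ho(\C)$-linear. The second also holds with the factors interchanged, and all of this applies to $\pi$ and $\rho$ as well.

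(2) In particular $\Ext^*_{\D}(M,N)\simeq\Ext^*_{\C}(\unit,G(N\ot M^*))$ is finitely generated over $\Ho(\C)$. So $\D$ satisfies \textbf{Fg}, and $F$ induces a finite map $f\colon\VD\to\VC$.

(3) Every $GM$ lies in $\ang{G\unit}$, as it is a summand of $GFGM\simeq GM\ot G\unit$.

(4) The simple objects of $\D$ are local modules, so they commute with all objects up to isomorphism. Hence thick left or right ideals of $\D$ are two-sided, and $\VD(M\ot N)\subseteq\VD(M)\cap\VD(N)$.
\end{remark}

The main theorem rests on the two properties in the next result. The first is a weak form of the Mackey formula.

\begin{proposition}\label{prop:mackey}
The following hold.

\emph{(1)} $FGM\in\ang M$ for every $M\in\D$.

\emph{(2)} An object $X\in\C$ lies in $\ang{G\unit}$ if and only if $\VC(X)\subseteq W$.
\end{proposition}

\begin{proof}
For $M\in\Par$ we have $F_+G_+M\simeq M\ot_B(B\ot B)$, where $B\ot B$ is the free bimodule. The functor $M\ot_B-$ is exact, since $B$ is an exact algebra. So $F_+G_+M$ is filtered by modules $M\ot_BQ$, with $Q$ a simple graded bimodule. Such a $Q$ has no nonzero subobject of height less than $h(Q)$, for this would generate a proper subbimodule. The left action $B\ot Q\to Q$ is therefore determined by its restriction to $\unit\ot Q$, and so it is the one obtained from the right action and the braiding. Thus $Q$ belongs to $\Par$, and $F_+G_+M\in\ang M$.

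For $M\in\Lev$, it follows that $F_0G_0M=\pi F_+G_+\rho M$ lies in $\ang{\pi\rho M}$. Since $\rho M=\rho\pi\iota M\simeq\iota M\ot\rho\unit$, we have $\pi\rho M\simeq M\ot\pi\rho\unit$. This proves (1).

For $\Par$, part (2) is Theorem \ref{thm:attractor}(1), so consider $\Lev$. An exact sequence of graded $\Gamma$-modules is the direct sum of its homogeneous components over $\Gamma_0$. Hence $F_0$ kills all classes of nonzero weight. These classes then annihilate $\Ext^*_{\C}(X,G_0\unit)\simeq\Ext^*_{\Lev}(F_0X,\unit)$ for every $X$, so $\VC(G_0\unit)\subseteq V^0$. As $\C$ is braided, the same holds for all objects of $\ang{G_0\unit}$.

For the converse, choose generators of $\Ho(\C)$ as in the proof of Theorem \ref{thm:attractor}. Let $\underline\zeta$ consist of those of nonzero weight, and put $K=L_{\underline\zeta}$. By Proposition \ref{prop:support}(5) it is enough to show that $K\in\ang{G_0\unit}$. For a simple graded $B$-module $L$, the $\Ho(\C)$-module $\Ext^*_{\Par}(L,F_+K\ot(F_+K)^*)$ is finitely generated, and the classes $\underline\zeta$ act nilpotently on it. Its weights are therefore bounded above. On the other hand, $(\rho\unit/\unit)^{\ot n}$ lives in degrees at least $n$, by Lemma \ref{lem:pure}. Lemma \ref{lem:descent}, applied in $\Par$ with $n$ large, shows that $F_+K$ lies in the thick subcategory generated by the objects $\rho\unit\ot M\simeq\rho\pi M$. Applying $G_+$ and Remark \ref{rem:adjoint}(3), we get $K\ot B\in\ang{G_0\unit}$. Finally, $K\in\ang B$ by Theorem \ref{thm:attractor}, so the summand $K$ of $K\ot K^*\ot K$ lies in $\ang{K\ot B}$.
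\end{proof}

We also need to know that the objects supported on a line cannot be split into two orthogonal parts. The proof is the usual one for Zariski's connectedness theorem, with Koszul objects in place of infinitesimal neighborhoods; see \cite{Sa} for related results. The grading plays no role here.

\begin{lemma}\label{lem:connected}
Suppose that $Z(\underline\zeta)$ is a line $\ell$ in $\VC$, and that $\ang{L_{\underline\zeta}}=\ang{X_1\oplus X_2}$ with $X_1\ot X_2$ projective. Then $X_1$ or $X_2$ is projective.
\end{lemma}

\begin{proof}
Suppose not, so that $\VC(X_1)=\VC(X_2)=\ell$. By rigidity there are no nonzero stable maps between $\ang{X_1}$ and $\ang{X_2}$. In the stable category, every $Y\in\ang{L_{\underline\zeta}}$ therefore has a functorial decomposition $Y_1\oplus Y_2$ with $Y_j\in\ang{X_j}$.

For a class $\zeta$ of degree $d$, let $C(\zeta)$ be the cone of $\zeta\colon\unit[-d]\to\unit$ in $\Db(\C)$. For $N\ge n$ there is a map $C(\zeta^N)\to C(\zeta^n)$, compatible with the maps from $\unit$, that induces $\zeta^{N-n}$ on the third terms of the triangles. Let $Y\in\Db(\C)$. The module $\Hom^*(\unit,Y)$ is Noetherian, so its $\zeta$-power torsion is killed by $\zeta^{N-n}$ when $N$ is large. The long exact sequences then show that the image of
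$$\Hom^*(\unit,Y\ot C(\zeta^N))\to\Hom^*(\unit,Y\ot C(\zeta^n))$$
is contained in the image of $\Hom^*(\unit,Y)$.

Choose $n$ with $\zeta_i^n\ot X_j=0$ for all $i$ and $j$. Put $K=\bigotimes C(\zeta_i^n)$, with its canonical map $\eta\colon\unit\to K$; then $\eta\ot X_j$ is a split monomorphism. By the previous paragraph we can choose $N_1,N_2,\dots$ successively so that, for $K'=\bigotimes C(\zeta_i^{N_i})$, the image of $\Hom^*(\unit,K')\to\Hom^*(\unit,K)$ consists of multiples of $\eta$ by cohomology classes.

Both $K$ and $K'$ lie in $\ang{L_{\underline\zeta}}$ when viewed in the stable category. Let $\eta_1\colon\unit\to K$ and $\eta_1'\colon\unit\to K'$ be the components of the canonical maps that factor through $K_1$ and $K_1'$. Then $\eta_1'$ is mapped to $\eta_1$. Choose a homogeneous $u\in\Ho(\C)$ of positive degree that does not vanish on $\ell$. Stable and derived morphisms $\unit\to K'[i]$ agree for large $i$, so $u^s\eta_1'$ comes from $\Db(\C)$ for some $s\ge1$. Hence $u^s\eta_1=\theta\eta$ for some $\theta\in\Ho(\C)$ of the same degree as $u^s$. Now $\eta_1\ot X_1=\eta\ot X_1$ and $\eta_1\ot X_2=0$, so
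$$(\theta-u^s)\ot X_1=0\qquad\text{and}\qquad\theta\ot X_2=0.$$
These equalities hold in $\Ext^*_{\C}(X_j,X_j)$, as the degree is positive. Thus both $\theta-u^s$ and $\theta$ vanish on $\ell$, contrary to the choice of $u$.
\end{proof}

We now have everything needed for the localization theorem.

\begin{theorem}\label{thm:main}
Let $\C$ be a graded braided finite tensor category satisfying \emph{\textbf{Fg}}, and let $(\D,F,W)$ be either $(\Par,F_+,V^+)$ or $(\Lev,F_0,V^0)$. Then the following hold.

\emph{(1)} The assignment $\I\mapsto\ang{F\I}$ is a bijection from the thick ideals of $\C$ whose objects have their varieties in $W$, to the thick ideals of $\D$.

\emph{(2)} The map $f\colon\VD\to\VC$ has image $W$, and gives a bijection between the lines of $\VD$ and those of $W$. For every object $X\in\C$,
$$\VD(FX)=f^{-1}(\VC(X)).$$

\emph{(3)} The tensor product property holds in $\D$ if and only if
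$$\VC(X\ot Y)\cap W=\VC(X)\cap\VC(Y)\cap W$$
for all objects $X,Y\in\C$.
\end{theorem}

\begin{proof}
Put $A=G\unit$. By Proposition \ref{prop:mackey}(2), the ideals $\I$ in (1) are those contained in $\ang A$.

For $M\in\D$, put $X_M=G(M\ot M^*)\in\ang A$. The coevaluation $F\unit\to M\ot M^*$ factors through the counit $FX_M\to M\ot M^*$. It becomes a split monomorphism when tensored with $M$, so $M$ is a summand of $FX_M\ot M$. Together with Proposition \ref{prop:mackey}(1), this gives
\begin{equation}\label{eq:generate}
\ang{FX_M}=\ang M.
\end{equation}
The assignment in (1) is therefore surjective. To see that it is injective, let $X\in\ang A$ satisfy $FX\in\ang{F\I}$. By Remark \ref{rem:adjoint}(4), the object $FX$ lies in the thick subcategory generated by the $FY\ot M$ with $Y\in\I$ and $M\in\D$. Applying $G$, we obtain $X\ot A\in\I$. Since $X\in\ang A$, the summand $X$ of $X\ot X^*\ot X$ lies in $\ang{X\ot A}$, and so in $\I$. Thus $\I$ consists of the objects $X\in\ang A$ with $FX\in\ang{F\I}$, and (1) follows.

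For (2), we first show that
\begin{equation}\label{eq:image}
f(\VD(FX))=\VC(X\ot A)=\VC(X)\cap W.
\end{equation}
As $f$ is finite, the left hand side is the support of $\Ext^*_{\D}(FX,FX)\simeq\Ext^*_{\C}(X,X\ot A)$ over $\Ho(\C)$. This is contained in $\VC(X\ot A)$. It also contains the support of each $\Ext^*_{\C}(Y,X\ot A)\simeq\Ext^*_{\D}(FY,FX)$, which proves the first equality. For the second, write $W=Z(\underline\zeta)$. Propositions \ref{prop:mackey}(2) and \ref{prop:support}(5) give $\ang A=\ang{L_{\underline\zeta}}$, so $X\ot A$ has the same variety as $L_{\underline\zeta}\ot X$. This proves \eqref{eq:image}, and the case $X=\unit$ shows that $f$ has image $W$.

Now let $\ell=Z(\underline\zeta)$ be a line in $W$, for a new sequence $\underline\zeta$. Then $f^{-1}(\ell)$ is a nonempty finite union of lines. It is the variety of $FL_{\underline\zeta}$, because this object is stably isomorphic to $L_{F\underline\zeta}$. Suppose that there is more than one line. By Proposition \ref{prop:support}(4) we can write $FL_{\underline\zeta}\simeq M_1\oplus M_2$, where the $M_j$ are not projective and their varieties intersect trivially. Put $X_j=X_{M_j}$. By \eqref{eq:generate} and Remark \ref{rem:adjoint}(4), the object $F(X_1\ot X_2)$ is projective. It now follows from (1) that $X_1\ot X_2$ is projective, that neither $X_j$ is, and that $\ang{X_1\oplus X_2}=\ang{L_{\underline\zeta}}$. This contradicts Lemma \ref{lem:connected}. So $f$ is bijective on lines. A nontrivial conical subvariety is the union of its lines, and hence \eqref{eq:image} gives $\VD(FX)=f^{-1}(\VC(X))$.

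By (2), the equality in (3) is equivalent to
$$\VD(FX\ot FY)=\VD(FX)\cap\VD(FY).$$
It therefore holds if $\D$ has the tensor product property. Conversely, let $M,N\in\D$. By \eqref{eq:generate} and Remark \ref{rem:adjoint}(4), the objects $M$ and $FX_M$ generate the same thick left ideal, while $N$ and $FX_N$ generate the same thick right ideal. Hence $\ang{M\ot N}=\ang{FX_M\ot FX_N}$. Objects that generate the same thick ideal of $\D$ have the same variety. The displayed equality for $X_M$ and $X_N$ thus reads $\VD(M\ot N)=\VD(M)\cap\VD(N)$.
\end{proof}

\begin{remark}\label{rem:consequences}
(1) By parts (1) and (2), the thick ideals of $\C$ supported in $W$ are determined by the varieties of their objects if and only if the thick ideals of $\D$ are.

(2) If the tensor product property fails in $\C$ at a point that is fixed by a nontrivial grading, then it fails in the braided category $\Lev$. By Theorem \ref{thm:faithful}, the variety of $\Lev$ corresponds to a proper subvariety of $\VC$.

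(3) The category $\Lev$ is semisimple if and only if its unit is projective, so if and only if $V^0$ is trivial. In that case $\Par$ has the Chevalley property, meaning that tensor products of simple objects are semisimple, because its simple objects come from $\Lev$.
\end{remark}

\section{Reductive groups and graded Hopf algebras}\label{sec:applications}

In this section we apply Theorems \ref{thm:attractor}, \ref{thm:faithful} and \ref{thm:main}. We begin with a situation in which attracting sets cover the whole variety.

Suppose that $\C$ satisfies \textbf{Fg}. We say that a connected reductive group $\mathbf G$ \emph{acts through gradings} on $\C$ if it acts rationally on the graded algebra $\Ho(\C)$, and the weight decomposition defined by each cocharacter of $\mathbf G$ comes from a grading of $\C$. An example is a group that acts on a quasitriangular Hopf algebra by automorphisms fixing the $R$-matrix. The model for the next result is the small quantum group, whose variety is a nilpotent cone.

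\begin{corollary}\label{cor:reductive}
Let $\C$ be a braided finite tensor category satisfying \emph{\textbf{Fg}}, on which a connected reductive group $\mathbf G$ acts through gradings. Suppose that every $\mathbf G$-invariant regular function on $\VC$ is constant. Then the following are equivalent:
\begin{itemize}
\item[(1)] the tensor product property holds in $\C$;
\item[(2)] it holds in the parabolic category of every cocharacter of $\mathbf G$ whose fixed locus is trivial.
\end{itemize}
All the categories in \emph{(2)} have the Chevalley property.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(3) and Remark \ref{rem:consequences}(3), it is enough to show that the attracting sets of the cocharacters in (2) cover $\VC$. Invariant functions separate closed orbits, so the origin is the only closed orbit. Let $T$ be a maximal torus. The orbit of a $T$-fixed point under a Borel subgroup containing $T$ is the orbit of a unipotent group, and so is closed. Since the flag variety is complete, its $\mathbf G$-orbit is closed as well. Hence $T$ fixes only the origin.

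Let $v\in\VC$. By the Hilbert--Mumford criterion \cite{Ke}, some cocharacter $\lambda$ contracts $v$ to the origin. Take $T$ to contain the image of $\lambda$, and choose generators of $\Ho(\C)$ of positive degrees that are $T$-weight vectors. After inverting $\lambda$ if necessary, all generators that are nonzero at $v$ have positive $\lambda$-weight. This is an open condition on $\lambda$. Replacing $\lambda$ by a perturbation of a large multiple, we may therefore also assume that it pairs nontrivially with every nonzero $T$-weight of a generator. Then $v\in V^+$, and $V^0$ is the fixed locus of $T$, which is trivial.
\end{proof}

Now let $A$ be a finite dimensional $\mathbb Z$-graded Hopf algebra, not necessarily quasitriangular, and write $V_A$ for $V_{\mod A}$. By the uniqueness in Lemma \ref{lem:height}, the height of a graded module is its top degree. We call a graded Hopf subalgebra $A'$ \emph{parabolic} if it lives in nonpositive degrees, and $k\ot_{A'}A$ lives in nonnegative degrees and is one-dimensional in degree zero. The negative Borel subalgebra of a small quantum group is an example, for the grading by heights of roots. For such subalgebras, support varieties are natural in the sense of \cite[Section 8.5]{BNPP}.

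\begin{corollary}\label{cor:Hopf}
Suppose that $\mod A$ satisfies \emph{\textbf{Fg}}, let $A'$ be a parabolic Hopf subalgebra, and let $f\colon V_{A'}\to V_A$ be the map induced by restriction. Then
$$f(V_{A'}(M))=V_A(M)\cap f(V_{A'})$$
for every finite dimensional $A$-module $M$.
\end{corollary}

\begin{proof}
By \cite{NZ}, the algebra $A$ is free over $A'$. Thus coinduction is exact, and as in Remark \ref{rem:adjoint} the category $\mod A'$ satisfies \textbf{Fg} and $f$ is finite. The coinduced module $B'=\Hom_{A'}(A,k)$ contains $k$, with a quotient that lives in negative degrees. If a graded module $Y$ lives in negative degrees, then so does its minimal projective resolution over $A'$. Hence $\ext^*_A(Y,B')\simeq\ext^*_{A'}(Y,k)=0$. So $B'$ is closed, and $B'\simeq B$ by ($\dagger$). The proof of the first equality in \eqref{eq:image} does not use a braiding, and gives $f(V_{A'}(M))=V_A(M\ot B)$. Now apply Theorem \ref{thm:attractor}(2), and note that $f(V_{A'})=V_A(B)$.
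\end{proof}

Finally, we show that the variety of a Hopf algebra detects all of its torus symmetries.

\begin{corollary}\label{cor:torus}
Let $A$ be a finite dimensional Hopf algebra such that $\mod A$ satisfies \emph{\textbf{Fg}}. If a torus acts faithfully on $A$ by Hopf algebra automorphisms, then it acts on $V_A$ with finite kernel.
\end{corollary}

\begin{proof}
Otherwise some nonzero cocharacter acts trivially on $V_A$. By Theorem \ref{thm:faithful}, the grading of $\mod A$ that it defines is trivial. Then $\nabla(S)=S$ for all $S\in\Sim$, and in particular $B=k$. By Proposition \ref{prop:positivity}(1), each $S^*$ is a quotient of a module of top degree at most zero, so $S$ is concentrated in degree zero. Since the grading is trivial, every indecomposable graded module is then concentrated in a single degree. The elements of $A$ of nonzero degree therefore annihilate the regular module. Thus $A=A_0$, contradicting faithfulness.
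\end{proof}

\end{document}
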